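\documentclass[a4paper,twocolumn,prd]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\Tr}{\mathrm{Tr}}
\begin{document}
\title{Poincar\'e group spin networks and their Feynman diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spin network labelled by representations of the Poincar\'e group has been argued to equal the Feynman diagram of its graph. We replace this identification by an exact one. For massive particles of any spin we find all graphs on which the Haar integral converges absolutely. For generic masses the integral has a cutoff-independent value, which is nontrivial precisely on 3-edge-connected, strongly connected graphs. This value is the diagram with all lines on shell, and differs from the Feynman amplitude. Nevertheless, if one edge meets all directed loops, the two determine each other at every loop order: the network is a finite linear combination of analytic continuations of the mass spectral density of the amplitude, and conversely.
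\end{abstract}
\maketitle

\section{Introduction}
A quantum theory of gravity has to describe geometry and matter together, and each is organized by a symmetry group. Quantum geometry is described by spin networks, which are graphs labelled by representations of $SU(2)$ \cite{Penrose,RS}. Elementary particles are representations of the Poincar\'e group $\cP$ \cite{Wigner}. Altaisky \cite{Altaisky} proposed to join the two pictures by placing representations of $\cP$ on the edges, so that spacetime is a network of particles. He observed that the integration over boosts gives the mass shell measure, and the integration over translations gives momentum conservation. From this he concluded that the value of a network is its Feynman diagram.

That argument leaves two problems. First, the group $\cP$ is noncompact, so the integral may not exist. Second, an irreducible representation keeps its particle on the mass shell, while a Feynman propagator does not. As we shall see, the proposed equality fails already for the tetrahedron.

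The present paper treats both problems for massive particles of arbitrary spin. Theorems~\ref{abs} and \ref{gen} classify the graphs that can be evaluated. Theorem~\ref{main}, the main result, gives an invertible correspondence between networks and Feynman diagrams in four dimensions, for any number of loops and any polynomial vertices.

\section{Spin networks}
Let $\Gamma$ be a connected oriented graph with $n\ge2$ vertices, $E$ edges and $L=E-n+1$ independent loops. The edge $e$ runs from a vertex $e^-$ to a different vertex $e^+$. Multiple edges are allowed. The graph is \emph{3-edge-connected} if it stays connected after the removal of any two or fewer edges. It is \emph{strongly connected} if every edge lies on a directed cycle.

Each edge carries a unitary representation of a group $G$. Each vertex carries a \emph{label} $\psi_v$, a vector in the tensor product of the outgoing representations and the duals of the incoming ones. Averaging $\psi_v$ over $G$ produces an intertwiner. For noncompact $G$ one average is omitted \cite{BC,BB}, and the evaluation is
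\begin{equation}
Z=\int\prod_{v\ne v_0}dg_v\,\Psi(g),\qquad g_{v_0}=1,
\label{ev}
\end{equation}
where $\Psi(g)$ is the contraction of the vectors $T(g_v)\psi_v$ along the edges. For $G=\cP$ this is the integration that produces the vertex delta functions of \cite{Altaisky}.

For the Lorentz group, Baez and Barrett conjectured that \eqref{ev} converges absolutely on all 3-edge-connected graphs \cite{BB}, and Kami\'nski proved it \cite{Kaminski}. Christensen gave a sufficient condition in terms of spanning trees, which applies to other homogeneous spaces too \cite{Christensen}.

Translations turn the question into one about flows. A \emph{flow} assigns a number, or a vector, to each edge so that it is conserved at every vertex. We need to know that the lengths of these vectors can be varied independently.

\begin{lemma}\label{rigid}
If $\Gamma$ is 3-edge-connected, the map $\xi\mapsto(|\xi_e|^2)\in\R^E$ has rank $E$ at a generic $\R^3$-valued flow $\xi$.
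\end{lemma}

For planar trivalent graphs this is Gluck's theorem on the rigidity of triangulated spheres \cite{Gluck}. For general trivalent graphs such rigidity is a hypothesis in \cite{CM}. The proof adapts Whiteley's vertex splitting argument \cite{Whiteley} to flows.

\begin{proof}
Maximal rank at one point implies maximal rank generically. By Mader's theorem \cite{Mader}, every 3-edge-connected graph is built from two vertices joined by three edges by repeating one operation, which preserves 3-edge-connectivity: subdivide zero, one or two distinct edges, and add an edge $e_0$ with one end at each new vertex and its remaining ends at old vertices. Intermediate graphs may have self-loops.

For the initial graph the three lengths are equivalent to the Gram matrix of two vectors, so the claim holds. Suppose it holds for $\Gamma$, and let $\Gamma'$ be the next graph. Fix a scalar flow $c$ on $\Gamma'$ with $c_{e_0}=1$. Every flow on $\Gamma'$ is uniquely $\xi'=\xi+ck$, where $\xi$ is a flow on $\Gamma$ and $k\in\R^3$. If $e$ is divided into $e'$ and $e''$, replace the coordinate $|\xi'_{e''}|^2$ by
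$$
|\xi'_{e''}|^2-|\xi'_{e'}|^2=\pm k\cdot(\xi'_{e'}+\xi'_{e''}).
$$
Evaluate the Jacobian at $k=\epsilon k_0$, divide the row of $|k|^2$ by $\epsilon$, and let $\epsilon\to0$. The limit is block triangular. One diagonal block is the Jacobian for $\Gamma$. The other has the row $2k_0$, and a row $\pm2\xi_e$ for each subdivided edge.

Removing the subdivided edges leaves $\Gamma$ connected, so their vectors $\xi_e$ can be prescribed freely. Hence both blocks have full rank for generic $\xi$ and $k_0$, and so does the Jacobian for small $\epsilon\ne0$.
\end{proof}

\section{Representations of Poincar\'e group}
We take $\cP=\R^4\rtimes SL(2,\CC)$. Let $V_+$ be the open forward cone, and let $B(p)$ be the pure boost from rest to the direction of $p\in V_+$. The representation of mass $m>0$ and spin $s$ acts on $\CC^{2s+1}$-valued functions, square integrable with respect to $d\mu=\theta(p^0)\delta(p^2-m^2)d^4p$, by \cite{Wigner}
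\begin{equation}
(T(a,\Lambda)\psi)(p)=e^{ip\cdot a}D^{(s)}(W)\,\psi(\Lambda^{-1}p).
\end{equation}
Here $W=B(p)^{-1}\Lambda B(\Lambda^{-1}p)\in SU(2)$. Writing $\Lambda=B(u)U$ with $u^2=1$, we normalize the Haar measure as
$$
dg=\frac{d^4a}{(2\pi)^4}\,d\Lambda,\quad d\Lambda=\frac{d^3u}{u^0}\,dU,\quad \int_{SU(2)}\!dU=1.
$$

A label $\psi_v$ is a wave packet. By this we mean a smooth, compactly supported function of the momenta $p_e\in V_+$ meeting at $v$, with one spin index for each edge. With $x_e=a_{e^-}-a_{e^+}$ we have
\begin{equation}
\Psi(g)=\int\prod_e d\mu_e\,e^{ip_e\cdot x_e}\,f(p,\Lambda),
\label{Psi}
\end{equation}
where $f=\Tr\bigotimes_vT(\Lambda_v)\psi_v$ and $\Tr$ contracts the spin indices.

The Lorentz group acts properly on $V_+$. Therefore $f\ne0$ confines each $\Lambda_{e^+}^{-1}\Lambda_{e^-}$ to a compact set. Since $\Gamma$ is connected and $\Lambda_{v_0}=1$, the function $f$ has compact support in all its arguments. Only the translations can cause a divergence.

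\begin{theorem}\label{abs}
Fix any positive masses and any spins. The integral \eqref{ev} converges absolutely for all labels if and only if
\begin{equation}
3c>8j
\label{strength}
\end{equation}
for every partition of the vertices into $j+1\ge2$ nonempty parts, where $c$ is the number of edges joining different parts.
\end{theorem}

\begin{proof}
The mass shell has nonzero curvature. For a packet $\psi$, stationary phase \cite[Sec.~7.7]{Hormander} therefore gives
\begin{equation}
\Big|\int d\mu\,e^{ip\cdot x}\psi(p)\Big|\le C(1+|x|)^{-3/2},
\label{decay}
\end{equation}
where $|x|$ is the Euclidean norm and $C$ is controlled by the support and finitely many derivatives of $\psi$. For $x=\pm\tau u$, with $u\in V_+$ a unit vector and $\tau\to\infty$, the left side equals $C_m\tau^{-3/2}|\psi(mu)|+O(\tau^{-5/2})$. Here $C_m>0$, and the error is locally uniform in $u$ and $\psi$.

Assume \eqref{strength}. Applying \eqref{decay} to each edge in turn gives $|\Psi|\le C\prod_e(1+|x_e|)^{-3/2}$. We divide the domain into sectors in the manner of Hepp \cite{Hepp}. Scan the edges in order of increasing $|x_e|$, and keep those that close no loop. This gives a spanning tree. Let $r_1\le\dots\le r_{n-1}$ be the values of $1+|x_e|$ on it, and put $r_0=1$.

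The first $i-1$ tree edges divide the vertices into $n-i+1$ components. Each of the $c_i$ edges between different components has $1+|x_e|\ge r_i$. By \eqref{strength}, $3c_i/2\ge(4+\delta)(n-i)$ with $\delta=1/(2n)$. Hence
$$
\prod_e(1+|x_e|)^{-\frac32}\le\prod_{i}\Big(\frac{r_i}{r_{i-1}}\Big)^{-\frac{3c_i}2}\le\prod_i r_i^{-4-\delta}.
$$
The tree vectors $x_e$ are coordinates with unit Jacobian, so each of the finitely many sectors gives a finite integral.

Now let a partition have $3c\le8j$. Choose product labels for which $\Psi=\prod_e\langle T(g_{e^+})\psi_e|T(g_{e^-})\psi_e\rangle$, with $\psi_e(m_e,\mathbf0)\ne0$. Keep all $\Lambda_v$ close to $1$. Choose one vertex in each part, taking $v_0$ in part $0$. For $i\ge1$ let the chosen vertex of part $i$ range over the ball of radius $\epsilon R$ about the point at time $iR$ on the time axis. Keep the other vertices of each part within distance $\epsilon$ of the chosen one.

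For small fixed $\epsilon$ and large $R$, the moduli of the factors inside a part are bounded below by a positive constant. Those between parts are bounded below by a constant times $R^{-3/2}$. This region contributes at least a constant times $R^{4j-3c/2}\ge1$ to $\int|\Psi|$. The regions with $R=4^l$ are disjoint, so the integral diverges.
\end{proof}

All 6-edge-connected graphs satisfy \eqref{strength}. The graph of the 4-simplex does not, and neither does any trivalent graph with $n\ge4$. Kami\'nski's theorem thus does not carry over to $\cP$, and the trivalent networks of \cite{Altaisky} must be read as oscillatory integrals.

To do so, we insert a factor $\chi(a/R)$ into \eqref{ev}, where $\chi$ is a Schwartz function of all the translations with $\chi(0)=1$, and call the result $Z_R$. Let $q_v$ be the outgoing minus the incoming momentum at $v$, and define
$$
\iota_v=\int d\Lambda\,T(\Lambda)\psi_v,\qquad S(p)=\Tr\bigotimes_v\iota_v(p).
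$$
Put $y_e=m_e^2$, and let $\Phi(p)=(p_e^2)$ on the space of momentum flows. We call $y$ \emph{regular} if $d\Phi$ has rank $E$ at every flow with $\Phi(p)=y$. The other values form a semialgebraic set, of measure zero by Sard's theorem. They therefore lie on an algebraic hypersurface.

\begin{theorem}\label{gen}
For regular $y$ the limit $Z=\lim_{R\to\infty}Z_R$ exists and does not depend on $\chi$ or $v_0$. With any one momentum fixed as $p_1=(m_1,\mathbf0)$, it equals
\begin{equation}
Z=\frac{m_1^2}{2}\int\prod_{e\ne1}d\mu_e\prod_{v\ne v_0}\delta^4(q_v)\,S(p).
\label{cut}
\end{equation}
If $\Gamma$ is 3-edge-connected and strongly connected, there are spinless labels with $Z>0$ on a nonempty open set of masses. For every other graph, $Z=0$ at all regular $y$, whatever the spins and labels.
\end{theorem}

\begin{proof}
Let $K(p)=\int\prod_{v\ne v_0}d\Lambda_v\,f(p,\Lambda)$. Let $\sigma$ be the image of the finite measure $K\prod_e d\mu_e$ under the map $q=(q_v)_{v\ne v_0}$. Since $\sum p_e\cdot x_e=\sum a_v\cdot q_v$,
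$$
Z_R=\int d\sigma(q)\,R^{4(n-1)}\check\chi(Rq),
$$
where the inverse Fourier transform $\check\chi$ has integral one.

Regularity means that $q$, restricted to the product of the mass shells, is a submersion along $q=0$. As $K$ has compact support, $\sigma$ has a smooth density near $0$. Therefore $Z_R$ tends to the value of that density,
\begin{equation}
Z=\int\prod_e d\mu_e\prod_{v\ne v_0}\delta^4(q_v)\,K(p).
\label{K}
\end{equation}
The measure in \eqref{K} is Lorentz invariant and does not depend on $v_0$. Moreover, $d\mu_1=\frac12m_1^2\,d^3u/u^0$ for $p_1=m_1u$, and $\int d\Lambda\,K(\Lambda p)=S(p)$. This gives \eqref{cut}.

If $\Gamma$ is not strongly connected, all edges of some cut point the same way, and no flow has positive energies. If $\Gamma$ has a cut of one or two edges, then $p_e=0$ or $p_e=\pm p_{e'}$ identically. In that case $d\Phi$ never has rank $E$, and regular values are not attained. In both cases $Z=0$.

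Otherwise, a sum of directed cycles gives a scalar flow $t$ with all $t_e>0$. Take $\xi$ from Lemma~\ref{rigid}. For small $\epsilon\ne0$ the flow $(t,\epsilon\xi)$ lies in $V_+^E$, and $d\Phi$ has rank $E$ there. Choose nonnegative spinless labels that are positive at this flow. Then \eqref{K} is positive for all nearby regular masses.
\end{proof}

The exceptional masses can be real singularities. Take a prism over a polygon with an even number $h\ge6$ of sides. Let momenta $p_1,\dots,p_h$ run around one base, and momenta $p_i+k$ around the other in the opposite direction. The side edges carry $\pm(p_i-p_{i+1})$, and these can be placed in $V_+$ by alternating heavy and light $p_i$. Take $K\ge0$, positive at such a flow with $k=0$. The flows with $|k|<\epsilon$ have weight of order $\epsilon^4$, but their masses lie in a set of volume $O(\epsilon^h)$. By \eqref{K}, $Z$ is the density of this weight in the variables $y$, so it is unbounded.

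\section{Feynman diagrams}
Freidel and Krasnov wrote simple spin networks as Feynman graphs on homogeneous spaces \cite{FK}. Baratin and Freidel wrote Euclidean Feynman amplitudes as spin foam observables \cite{BF}. Our formula \eqref{cut} is a \emph{maximal cut}, a diagram with every line on shell. In the theory of Cutkosky and Pham, a cut gives the discontinuity of an amplitude around a given Landau singularity \cite{Cutkosky,Pham,HMSV}. One-loop cuts have also been related to discontinuities in the internal masses \cite{ABG}, and maximal cuts solve the homogeneous part of the differential equations of Feynman integrals \cite{PT}. We seek a relation that holds in every region of the masses and in both directions, which we have not found in these works.

Polynomial Feynman rules give a Lorentz invariant polynomial numerator $\cN(p)$. Absorb the numerator of each propagator into one of its vertices, and bring the Lorentz indices of each edge to its rest frame by $B(p_e)^{-1}$. The indices then split into finitely many spins, and the vertices become invariant functions $\iota_v$. Thus \eqref{cut} with $S=\cN$ is a finite sum of networks. It is a single network when each propagator numerator projects onto one spin. From now on $Z(y)$ denotes this quantity.

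The coefficients of $\cN$, including any masses in them, are held fixed as $y$ varies. By linearity we may take $\cN$ homogeneous. Its degree $2r$ is even, because $-1$ belongs to the complex Lorentz group.

Up to a constant, the Wick rotated Feynman amplitude with squared masses $z_e$ and proper time cutoff $M$ is
$$
F(z)=\int d^{4L}k\,\cN(ik^0,\vk)\prod_e\frac{e^{-(k_e^2+z_e)/M^2}}{k_e^2+z_e},
$$
where $k_e^2$ is the Euclidean square. Using these squares as variables, as in \cite{Baikov}, we obtain
\begin{align}
F(z)&=(-1)^r\!\int d^Ey\,\rho(y)\prod_e\frac{e^{-(y_e+z_e)/M^2}}{y_e+z_e},\label{F}\\
\rho(y)&=\int d^{4L}k\,\cN(k^0,i\vk)\prod_e\delta(k_e^2-y_e).\label{rho}
\end{align}
Conversely, the discontinuity of $F$ in all the $z_e$ at $z=-y$ is $\pm(2\pi i)^E\rho(y)$. So the \emph{spectral density} $\rho$ is equivalent to the amplitude, and it does not depend on $M$. Both $Z$ and $\rho$ are homogeneous of degree $2L-E+r$, and we set $y_1=1$.

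Consider the tetrahedron with $\cN=1$. Its momenta are $\pm k_i$ and $\pm(k_i-k_j)$, with $i,j=1,2,3$. The six delta functions fix the Gram matrix of the $k_i$, with Jacobian $1/8$. Take $k_1$ at rest and integrate over the energies. What remains is
$$
\int d^3k_2\,d^3k_3\,\delta(\vk_2^2-a)\,\delta(\vk_3^2-b)\,\delta(\vk_2\!\cdot\!\vk_3-c)=2\pi^2
$$
for $a,b>0$ and $c^2<ab$. Thus $Z=\pi^2/8$ where a positive energy flow exists, and $Z=0$ elsewhere. The amplitude $F$ is positive for all masses and diverges logarithmically with $M$, so $Z\ne F$. However, $\rho=\pi^4/4$ wherever a Euclidean flow exists, which suggests the correct relation.

The toy spacetime of \cite{Altaisky} is a tetrahedron with four fermions and two bosons. If the fermions have a common mass and the bosons are massive, each vertex must be the decay of a boson or the inverse process. Every edge then joins vertices of opposite types. The tetrahedron is not bipartite, so this network vanishes for every orientation.

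We call a strongly connected graph \emph{causal} if one edge, numbered $1$, lies on all directed cycles. Opening this edge gives a process in which no particle returns to its own past. A graph without a cut vertex has a causal orientation for every choice of edge $1$, given by an $st$-numbering \cite{LEC}. This includes all 3-edge-connected trivalent graphs.

A positive flow is a positive combination of directed cycles. On a causal graph this gives $p_e^0\le p_1^0$, so the domain of \eqref{cut} is compact. Polynomial vertices therefore do arise from labels: take $\psi_v=h_v\iota_v$, where the scalar packet $h_v$ has Lorentz average one on that domain.

\begin{theorem}\label{main}
Let $\Gamma$ be 3-edge-connected and causal. There is a nonzero real polynomial $\Delta(y_2,\dots,y_E)$ with the following property. Call the components of $\{y_e>0,\ \Delta\ne0\}$ chambers. On each chamber $Z$ and $\rho$ are analytic, and they continue along every complex path avoiding $\Delta=0$. On each chamber there are finite expansions
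\begin{equation}
Z=\sum_j c_j\,\rho^{(j)},\qquad \rho=\sum_j c'_j\,Z^{(j)},
\label{both}
\end{equation}
where $\rho^{(j)}$ and $Z^{(j)}$ are such continuations of $\rho$ and $Z$, possibly from other chambers. The polynomial, the paths and the complex constants $c_j,c'_j$ do not depend on the numerator $\cN$.
\end{theorem}

\begin{proof}
Let $\cA$ be the affine space of flows $p=(t,X)$ with $p_1=(1,\mathbf0)$. Its dimension is $D=4(L-1)$. On its complexification define
$$
\phi_e=t_e^2-X_e\cdot X_e,\qquad e\ne1.
$$
All sums over edges below omit $e=1$. Let $\Omega\subset\cA$ be the set where all $p_e\in V_+$, and let $\cA_E$ be the Euclidean slice of points $(t,iX)$ with $t,X$ real.

For a polynomial $w$, let $\nu_L[w]$ be the image under $\phi$ of the measure $w(t,X)\,dt\,dX$ on $\Omega$. Let $\nu_E[w]$ be the image of $w(t,iX)\,dt\,dX$ on $\cA_E$. The flow of rank $E$ found in Theorem~\ref{gen} can be rescaled and boosted into $\Omega$. Since $\Phi$ is boost invariant, $d\phi$ has rank $E-1$ there, and hence generically. Both measures therefore have densities. For $w=\cN$ these are $2Z$ and $\rho/\pi^2$, by \eqref{cut}, \eqref{rho} and $\int d^4k\,\delta(k^2-1)=\pi^2$.

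The first three steps show that, for every polynomial $w$,
\begin{equation}
\nu_L[w]=0\iff\nu_E[w]=0.
\label{iff}
\end{equation}
The fourth deduces \eqref{both}.

\emph{Step 1: a common critical point.} The set $\Omega$ is nonempty, open and convex. It is bounded, since $|X_e|<t_e\le1$. Some $\phi_e$ vanishes at each boundary point, so $\phi:\Omega\to(0,\infty)^{E-1}$ is proper. Consider
$$
H=\sum_e\log\phi_e .
$$
The square $p_e^2$ is the determinant of a positive Hermitian $2\times2$ matrix linear in $p_e$. Hence $H$ is strictly concave on $\Omega$, and it tends to $-\infty$ at the boundary. It has exactly one critical point $p_*$, where it takes its maximum $H_*$. Rotation invariance forces $p_*=(\bar t,0)$.

With $\tau=t-\bar t$, criticality reads $\sum\tau_e/\bar t_e=0$. Put $y^*_e=\bar t_e^{\,2}$ and $\alpha^*_e=1/y_e^*$. Then
\begin{align}
H-H_*&=-\sum_e\alpha_e^*(\tau_e^2+X_e\cdot X_e)+\dots,\label{Hq}\\
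\alpha^*\!\cdot(\phi-y^*)&=\sum_e\alpha_e^*(\tau_e^2-X_e\cdot X_e).\label{lq}
\end{align}
The dots denote terms of order three and higher, and \eqref{lq} is exact. Both quadratic forms are nondegenerate. The form \eqref{lq} is positive definite on $\cA_E$.

\emph{Step 2: from the network to the diagram.} For $\alpha_e>0$, the Laplace transform $\hat\nu_E(\alpha)=\int e^{-\alpha\cdot y}d\nu_E[w]$ is a Gaussian integral over $\cA_E$. Let $\eta(y)$ be a smooth cutoff, equal to one near $y^*$ and supported in a small neighbourhood of it.

For $\alpha$ close to $\alpha^*$, the only critical point of the quadratic function $\alpha\cdot\phi$ lies in the part of $\Omega$ where $\eta\circ\phi=1$. So, up to $O(\lambda^{-\infty})$ as $\lambda\to+\infty$, the integral of $w\,\eta(\phi)e^{i\lambda\alpha\cdot\phi}$ over $\Omega$ equals the Fresnel integral of $we^{i\lambda\alpha\cdot\phi}$ over $\cA$. Rotating each of the $3(L-1)$ spatial variables to the imaginary axis gives a factor $-i$. Hence
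\begin{equation}
\int\eta\,e^{i\lambda\alpha\cdot y}\,d\nu_L[w]=i^{L-1}\hat\nu_E(-i\lambda\alpha)+O(\lambda^{-\infty}).
\label{explicit}
\end{equation}
The function $\hat\nu_E(-i\lambda\alpha)$ is a phase times a finite sum of powers of $\lambda$, so it is fixed by its asymptotics. If $\nu_L[w]=0$, then $\hat\nu_E$ vanishes near $\alpha^*$. By analyticity it vanishes for all positive $\alpha$, and $\nu_E[w]=0$.

\emph{Step 3: from the diagram to the network.} Suppose that $\nu_E[w]=0$, and let $Q(y)$ be any polynomial. Since $H$ is a function of $\phi$,
$$
\int_{\cA_E}w\,Q(\phi)\,\eta(\phi)\,e^{i\lambda H}\,dt\,dX=0 .
$$
By \eqref{lq} the integrand is supported near $p_*$, and by \eqref{Hq} the phase has no other critical point there. All coefficients of the stationary phase expansion at $p_*$ therefore vanish.

Apart from a common nonzero prefactor, these coefficients are finite sums of contractions of derivatives of $wQ(\phi)$ and of the phase with the inverse Hessian \cite[Theorem~7.7.5]{Hormander}. Such contractions are unchanged by the linear substitution $X\to iX$. Multiplying the phase by a constant $b$ multiplies the $j$th coefficient by $b^{-j}$. So the Laplace expansion at the maximum $p_*$ in $\Omega$ also vanishes to all orders:
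\begin{equation}
\int_\Omega w\,Q(\phi)\,e^{\lambda(H-H_*)}dt\,dX=O(\lambda^{-\infty}).
\label{watson}
\end{equation}
The left side equals $\int_0^\infty e^{-\lambda s}g(s)\,ds$, where
$$
g(s)=\int_\Omega w\,Q(\phi)\,\delta(H_*-H-s)\,dt\,dX.
$$

The function $g$ is real analytic for $s>0$. Indeed, the level sets of $H$ are compact and contain no critical point, and the analytic flow of $\nabla H/|\nabla H|^2$ identifies them. Near $p_*$ the analytic Morse lemma gives coordinates $\zeta$ with $H_*-H=|\zeta|^2$. Integration over the spheres $|\zeta|^2=s$ shows that, for small $s$, $g$ is $s^{D/2-1}$ times a convergent power series in $s$. By \eqref{watson} and Watson's lemma this series is zero. Hence $g(s)=0$ for all $s>0$, and
$$
\int Q\,d\nu_L[w]=\int_0^\infty g(s)\,ds=0.
$$
The finite measure $\nu_L[w]$ has bounded support and all its moments vanish, so it is zero. This proves \eqref{iff}.

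\emph{Step 4: comparison of cycles.} We use the following standard facts about a polynomial map $\phi:\CC^D\to\CC^{E-1}$ of generically maximal rank. There is a polynomial $\Delta\ne0$, which we may take real, such that over $Y=\{\Delta\ne0\}$:

(i) $\phi$ is a submersion and a locally trivial fibration \cite{Verdier};

(ii) the cohomology groups $H^{D-E+1}(\phi^{-1}(y),\CC)$ form an algebraic vector bundle, whose global sections are the classes of the forms $\omega_w=w\,dt\,dX/d\phi$ divided by powers of $\Delta$;

(iii) the Gauss--Manin connection of this bundle has regular singularities, and consequently every flat subbundle is algebraic.

For (ii) and (iii) see \cite[Ch.~II, Secs.~5--7]{Deligne}. Since $Y$ is affine, every algebraic subbundle is spanned by its global sections.

For $y$ in a chamber, the fibre $\phi^{-1}(y)$ meets $\Omega$ and $\cA_E$ in compact oriented manifolds $\gamma_L(y)$ and $\gamma_E(y)$, possibly empty. Both restrictions of $\phi$ are proper submersions over the chamber, so the homology classes of these cycles are locally constant. The densities of $\nu_L[w]$ and $\nu_E[w]$ are the periods of $\omega_w$ over $\gamma_L$ and $\gamma_E$, the latter up to a fixed power of $i$. They are therefore analytic, and they are continued in $Y$ by parallel transport of the cycles.

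Let $W_E$ be the flat subbundle of homology spanned by all parallel transports of the cycles $\gamma_E$ from all chambers. Define $W_L$ in the same way. By (ii) and (iii), the annihilator of $W_E$ is spanned by classes $\omega_w$. Each such $w$ has $\nu_E[w]=0$, and so $\nu_L[w]=0$ by \eqref{iff}. Thus the annihilator of $W_E$ also annihilates every $\gamma_L(y)$, which means that $W_L\subset W_E$. The opposite implication in \eqref{iff} gives $W_E\subset W_L$.

Each cycle $\gamma_L$ is therefore a finite linear combination of transported cycles $\gamma_E$, and conversely. These relations do not involve the numerator. Integrating $\omega_\cN$ over them gives \eqref{both}.
\end{proof}

Equation \eqref{explicit} makes the reconstruction of the diagram explicit. For $w=\cN$, the function $\hat\nu_E(\alpha)$ is, up to a constant, the Schwinger parameter integrand of the diagram opened at edge $1$, without its mass factor. It is read off from the singularity of $Z$ near the single point $y^*$, where all particles are at relative rest. An inverse Laplace transform then gives $\rho$, and \eqref{F} gives the amplitude for all masses.

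\section{Conclusion}
Massive Poincar\'e spin networks converge absolutely exactly on the graphs that satisfy \eqref{strength}. For generic masses they have a nontrivial value exactly on the 3-edge-connected, strongly connected graphs. This value is not the Feynman amplitude. On a causal graph, however, the two are equivalent as functions of the masses, through \eqref{F} and \eqref{both}. In this sense the proposal of \cite{Altaisky} holds: a network made only of on-shell particles determines the full off-shell diagram.

Some questions remain. We have not treated massless edges, for which the Lorentz integrations are no longer compact. Theorem~\ref{main} does not cover orientations that are not causal. It also proves the existence of the paths and constants in \eqref{both} without computing them. Finally, a physical spectrum repeats the same mass on many edges and may lie on the exceptional hypersurface, where each graph violating \eqref{strength} has to be examined separately.

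\end{document}
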